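\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\distr}{\mathscr{D}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ric}{\mathfrak{Ric}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

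\title{Recovering the sub-Riemannian curvature from the geodesic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agrachev, Barilari and Rizzi proved that three coefficients of the expansion of the geodesic cost recover the canonical curvature of a contact manifold, and conjectured that finitely many coefficients suffice on any sub-Riemannian manifold. We settle this conjecture. For every Young diagram it holds under an explicit generic condition, and we find the optimal number of coefficients. It holds with no condition exactly for the diagrams in which no row of length at least two is repeated. In general it is false: two left-invariant structures of step three can have the same full expansion along a geodesic and different canonical Ricci curvatures. Finally, the mixed horizontal Hessian of the squared distance recovers the whole curvature, and the canonical parallel transport, along every ample and equiregular geodesic.
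\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two natural ways of attaching a curvature to a sub-Riemannian geodesic. The first is to put the Jacobi equation in normal form. Its coefficients are then a complete set of symplectic invariants \cite{AZ,ZL}, and bounds on them give comparison theorems \cite{BR-comp}. The second, developed in \cite{ABR-mem}, is to expand the horizontal Hessian of the squared distance along the geodesic.

The main result of \cite{ABR} is that, on a contact manifold, the second construction contains the first. In \cite[Sec.~1.7]{ABR} the same is conjectured for general structures. The purpose of this paper is to determine to what extent this is true.

\subsection{The general setting}

Let $(M,\distr,g)$ be a smooth sub-Riemannian manifold of constant rank $k\geq2$, with distance $\dist$. Let $\gamma$ be a unit speed normal geodesic that is ample and equiregular; this is the class on which the canonical curvature is defined (see Sec.~\ref{s:prel}). Such a geodesic has a Young diagram $D$, with rows of lengths $n_1\geq\dots\geq n_k=1$. The integer $m:=n_1$ is its \emph{step}. In the contact case the lengths are $(2,1,\dots,1)$.

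In a canonical frame along $\gamma$, the \emph{canonical curvature} is a symmetric matrix $R(s)$ indexed by the boxes of $D$. Collecting rows of equal length, it splits into blocks $R^{\mu\nu}_{ij}$, where $\mu,\nu$ are row lengths and $i,j$ are column indices. The \emph{canonical Ricci curvatures} are the traces $\Ric^\mu_i:=\tr R^{\mu\mu}_{ii}$. Two curvatures are \emph{congruent} if they differ by a change of canonical frame.

\subsection{The conjecture}

Fix $s$ and consider the geodesic cost $c_t:=-\frac1{2t}\dist^2(\cdot,\gamma(s+t))$. For small $t>0$, the function $\partial_tc_t$ has a critical point at $\gamma(s)$. Its Hessian defines a symmetric operator $\QQ_s(t)$ on $\distr_{\gamma(s)}$, and by \cite{ABR-mem}
\begin{equation}\label{eq:Qexp}
\QQ_s(t)\sim\frac1{t^2}\II(s)+\sum_{i\geq0}\QQ^{(i)}(s)\,t^i,\qquad t\to0^+.
\end{equation}
The eigenvalues of $\II$ are $n_1^2,\dots,n_k^2$. We write $\distr^\mu$ for the eigenspace of $\mu^2$, and $\QQ^{(i)}_{\mu\nu}$ for the corresponding blocks.

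The conjecture of \cite{ABR} states that $\QQ^{(0)},\dots,\QQ^{(N)}$ recover $R$, for some $N$ depending on the structure. As in the contact formulas of \cite[Sec.~4]{ABR}, where $N=2$, the operators are given along the geodesic, and may be differentiated in a canonical frame. Derivatives cannot be avoided, even in dimension three (Remark~\ref{r:point}).

Besides the contact case, two results are close to ours. The relation between $\QQ^{(0)}$ and the blocks $R^{\mu\nu}_{11}$ is computed for all diagrams in \cite{ABR-mem}. Agrachev and Zelenko \cite[Thm.~2]{AZ} proved that a Jacobi curve of rank one is determined by finitely many coefficients of its infinitesimal cross-ratio, and Zelenko \cite{Z} gave triangular relations between these coefficients and the curvatures. This corresponds to distributions of rank two, and our induction follows the same triangular scheme. The canonical curvature has also been computed on 3-Sasakian manifolds \cite{RS} and expressed through affine connections \cite{Grong}.

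\subsection{Recovering the curvature}

Define
\[
N(D):=\begin{cases}2m-1&\text{if }m\geq2\text{ and }n_2=m,\\ 2m-2&\text{otherwise,}\end{cases}
\]
and consider the following condition, which involves only $\II$ and $\QQ^{(0)}$:
\begin{equation}\tag{S}\label{eq:S}
\text{for every row length $\mu\geq2$, the block $\QQ^{(0)}_{\mu\mu}$ has simple eigenvalues.}
\end{equation}

\begin{theorem}\label{t:main}
Let $\gamma$ be an ample and equiregular geodesic with Young diagram $D$.
\begin{itemize}
\item[(i)] Wherever \eqref{eq:S} holds, $R$ is a rational function of $\QQ^{(0)},\dots,\QQ^{(N(D))}$ and of their derivatives along $\gamma$. This function depends only on $D$, and its denominators are products of discriminants of the blocks in \eqref{eq:S}.
\item[(ii)] If the rows of length at least two have pairwise distinct lengths, then \eqref{eq:S} always holds, the function is a polynomial, and $N(D)=2m-2$.
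\item[(iii)] For every $D$, the integer $N(D)$ is optimal: there are geodesics with diagram $D$ that satisfy \eqref{eq:S}, have the same $\QQ^{(i)}(s)$ for all $s$ and all $i<N(D)$, and have non-congruent curvatures.
\end{itemize}
\end{theorem}

Item (ii) contains the contact case and the rank two case. Condition \eqref{eq:S} is open, and at any given time it can be achieved by an arbitrarily small conformal change of the metric (Proposition~\ref{p:generic}).

The condition is needed because of the blocks
\[
T^\mu_i:=R^{\mu\mu}_{i,i+1},\qquad 1\leq i<\mu,
\]
which we call \emph{twists}. They are skew-symmetric, so they vanish unless the length $\mu\geq 2$ is repeated. The twists do not appear in the linear part of any $\QQ^{(i)}$. We recover them from a commutator with $\QQ^{(0)}_{\mu\mu}$ in the quadratic part.

\subsection{Counterexamples}

Without \eqref{eq:S} the conjecture fails, even if the whole expansion is known.

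\begin{theorem}\label{t:counter}
{\rm(i)} There are two left-invariant structures of rank $5$ on solvable Lie groups of dimension $13$, each with an ample and equiregular geodesic of diagram $(3,3,3,3,1)$, with the following properties. The matrices of $\QQ_s(t)$ in canonical frames coincide for all $s$ and all small $t>0$, while
\[
\Ric^3_3\equiv-464\quad\text{for the first},\qquad \Ric^3_3\equiv-2000\quad\text{for the second}.
\]

{\rm(ii)} Let $D$ be any diagram with $n_k=1$ and with two rows of the same length $\mu\geq2$. There are two smooth structures, each with a geodesic of diagram $D$, such that the matrices $\QQ^{(i)}(s)$ coincide for all $i$ and $s$, while the germs of the curvatures at $s=0$ are not congruent.
\end{theorem}

Theorems~\ref{t:main}(ii) and~\ref{t:counter}(ii) characterize the diagrams for which the conjecture holds unconditionally. The step in Theorem~\ref{t:counter}(i) is the smallest possible (Corollary~\ref{c:step2}). The two groups are mirror images under quaternionic conjugation, in a sense made precise in Sec.~\ref{s:quat}. A related use of inequivalent Clifford modules is classical in spectral geometry \cite{Gordon}.

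\subsection{The mixed Hessian}

The missing information is obtained by differentiating the distance once at each endpoint. Define $\MM_s(t):\distr_{\gamma(s)}\to\distr_{\gamma(s+t)}$ by
\[
g(\MM_s(t)v,v'):=\frac1{2t}\,\partial_q\partial_{q'}\dist^2(q,q')(v,v')\Big|_{(q,q')=(\gamma(s),\gamma(s+t))}.
\]
This definition requires no connection. We shall see that $\QQ_s(t)=\MM_s(t)^*\MM_s(t)$. Thus the geodesic cost retains the modulus of $\MM$ and forgets the orthogonal factor in its polar decomposition.

\begin{theorem}\label{t:mixed}
Let $\gamma$ be any ample and equiregular geodesic, of step $m$. In a canonical frame,
\[
t\MM_s(t)\sim\MM_0+\sum_{w\geq2}\MM_w(s)\,t^w,\qquad \MM_0|_{\distr^\mu}=(-1)^\mu\mu\,\id.
\]
\begin{itemize}
\item[(i)] The family $\MM$ determines the canonical parallel transport of $\distr$ along $\gamma$.
\item[(ii)] Each block $R^{\mu\nu}_{ij}$ is a polynomial, depending only on $D$, in $\MM_2,\dots,\MM_{i+j}$ and their derivatives. In particular $\MM_2,\dots,\MM_{2m}$ recover $R$. The order $2m$ is optimal for every $D$.
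\end{itemize}
\end{theorem}

\subsection{Final comments and open questions}

It is also asked in \cite{ABR} whether bounds on finitely many derivatives of the cost give comparison theorems. Corollary~\ref{c:comp} is a result of this type for $\MM$. We do not claim that \eqref{eq:S} is necessary for the recovery along an individual geodesic. We also do not know whether, for an arbitrary diagram, the vanishing of all the $\QQ^{(i)}$ along a geodesic forces $R=0$.

\section{Preliminaries}\label{s:prel}

Let $H$ be the sub-Riemannian Hamiltonian, $\pi:T^*M\to M$ the projection, and $\lambda(s)$ the extremal over $\gamma(s)$, with $H(\lambda)=1/2$. Let $\mathsf T$ be a horizontal extension of $\dot\gamma$. The flag of $\gamma$ is
\[
\mathscr F^i_{\gamma(s)}:=\operatorname{span}\{\mathcal L_{\mathsf T}^jX|_{\gamma(s)}\mid X\in\Gamma(\distr),\ j<i\}.
\]
The geodesic is \emph{equiregular} if the dimensions of these spaces do not depend on $s$, and \emph{ample} if the flag reaches $T_{\gamma(s)}M$. The $i$-th column of $D$ then has $\dim\mathscr F^i-\dim\mathscr F^{i-1}$ boxes. We denote the boxes by $ai$, with $1\leq a\leq k$ and $1\leq i\leq n_a$. The rows of length $\mu$ form the \emph{level} $\mu$.

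\subsection{Canonical frame}

Let $e_{ai}$ be the standard basis of $\R^D$. Define $B:\R^k\to\R^D$ by $Be_a=e_{a1}$, and let $A_D$ be the shift $e_{ai}\mapsto e_{a(i+1)}$, with $e_{an_a}\mapsto0$. We call a Darboux frame $\{E_{ai},F_{ai}\}$ along $\lambda$ \emph{adapted} if the $E_{ai}$ are vertical and the components of the Jacobi fields $\sum (p_{ai}E_{ai}+x_{ai}F_{ai})$ satisfy
\begin{equation}\label{eq:jac}
\dot x=Ax+BB^*p,\qquad \dot p=-A^*p-Rx,
\end{equation}
for some smooth matrices $A$ and $R=R^*$. In this case $X_{ai}:=\pi_*F_{ai}$ is the basis dual to $E_{ai}\in T^*_\gamma M$, and $BB^*$ is the matrix of $2H$ on the fiber. Hence $X_{11},\dots,X_{k1}$ is an orthonormal frame of $\distr$ along $\gamma$. We use it to identify $\distr_{\gamma(s)}$ with $\R^k$.

Set $R^{\mu\nu}_{ij}:=(R_{ai,bj})_{n_a=\mu,\,n_b=\nu}$. The symmetric matrix $R$ is \emph{normal} if:
\begin{itemize}
\item[(N1)] $R^{\mu\mu}_{ij}=0$ for $|i-j|\geq2$, and $T^\mu_i=R^{\mu\mu}_{i,i+1}$ is skew-symmetric;
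\item[(N2)] for $\mu>\nu$, we have $R^{\mu\nu}_{ij}=0$ unless $i+j\geq\mu-\nu+1$ and $(i,j)$ belongs to the list
\[
(1,1),\ (1,2),\ (2,2),\ (2,3),\ \dots,\ (\nu,\nu),\ (\nu+1,\nu),\ \dots,\ (\mu,\nu).
\]
\end{itemize}

\begin{theorem}[{\cite[Thm.~1]{ZL}, in the conventions of \cite{BR-conn}}]\label{t:ZL}
Along an ample and equiregular geodesic there is an adapted frame with $A=A_D$ and $R$ normal. It is unique up to one constant orthogonal matrix for each level, acting in the same way on all the columns of that level.
\end{theorem}

These are the \emph{canonical frames}. The canonical parallel transport is the one for which the $X_{a1}$ are parallel. The vector $\dot\gamma$ is a combination of the $X_{a1}$ with $n_a=1$, see \cite{BR-conn}; in particular $n_k=1$.

We call \emph{ordinary} the blocks $R^{\mu\mu}_{ii}$ and the blocks allowed by (N2). A normal matrix is determined by its ordinary blocks and its twists. The \emph{weight} of $R^{\mu\nu}_{ij}$ is $i+j$. For given $\mu\geq\nu$ there is at most one ordinary block of each weight.

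If $(p,x)$ and $(p^0,x^0)$ solve \eqref{eq:jac} with the same $A$, and with matrices $R$ and $R^0$, then
\begin{equation}\label{eq:green}
\frac d{ds}(p\cdot x^0-p^0\cdot x)=-x^0\cdot(R-R^0)x.
\end{equation}

\subsection{The cost in terms of Jacobi fields}

We use the following facts on ample geodesics \cite[Chs.~1--4 and App.~A]{ABR-mem}. For fixed $s$ and small $t>0$, the points $\gamma(s)$ and $\gamma(s+t)$ are not conjugate. The function $S_t(q,q'):=\dist^2(q,q')/2t$ is smooth near $(t,\gamma(s),\gamma(s+t))$. Moreover $e^{t\vec H}(-d_qS_t)=d_{q'}S_t$, and $-d_qS_t=\lambda(s)$ at that point.

\begin{lemma}\label{l:bvp}
Fix an adapted frame. For $v\in\R^k$, let $(p,x)$ be the solution of \eqref{eq:jac} with $x(s)=Bv$ and $x(s+t)=0$. Set $u:=B^*p$ and $V_s(t)v:=-u(s)$. Then
\[
\MM_s(t)v=u(s+t),\qquad \QQ_s(t)=-\partial_tV_s(t)=\MM_s(t)^*\MM_s(t).
\]
\end{lemma}

\begin{proof}
Move $q$ in the direction $v$ and keep $q'=\gamma(s+t)$ fixed. The extremals issued from $-d_qS_t=d_qc_t$ produce the Jacobi field $(p,x)$. Its final value is the variation of $d_{q'}S_t$, and its pairing with $X_{a1}$ is $p_{a1}(s+t)$. This is the first formula. Its initial value is the image of $v$ by the differential of $q\mapsto d_qc_t$. Differentiating in $t$, the Hessian of $\partial_tc_t$ sends $v$ to the covector $\partial_tp(s)$. Hence $\QQ=-\partial_tV$.

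Finally, $(\partial_tp,\partial_tx)$ is a Jacobi field, with $\partial_tx(s)=0$ and $\partial_tx(s+t)=-Bu(s+t)$. Pairing it with $(p,x)$ by \eqref{eq:green} gives $-v\cdot\partial_tVv=|u(s+t)|^2$.
\end{proof}

The last identity is the infinitesimal form of the interpretation of $\partial_tc_t$ in \cite[Sec.~4.1]{ABR}.

\subsection{Model structures}

All our examples come from the following construction.

\begin{lemma}\label{l:model}
Let $D'$ be a Young diagram, and let $D$ be obtained by adding a row of length one. Let $A$ be a constant matrix on $\R^{D'}$ such that $A-A_{D'}$ preserves the span of each column of $D'$, and let $R(z)$ be a smooth family of symmetric matrices. On $\R\times\R^{D'}\ni(z,x)$ consider the orthonormal frame
\[
Z_0=e^{x\cdot R(z)x/2}\big(\partial_z+(Ax)\cdot\partial_x\big),\qquad Z_a=\partial_{x_{a1}}.
\]
Then $\gamma(s)=(s,0)$ is an ample and equiregular geodesic with diagram $D$. The coordinate frame is adapted, with matrices $A\oplus0$ and $R(s)\oplus0$. If $A=A_{D'}$ and $R$ is normal, the canonical curvature of $\gamma$ is $R\oplus0$.
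\end{lemma}

\begin{proof}
The field $\mathsf T=\partial_z+(Ax)\cdot\partial_x$ is horizontal, and $[\mathsf T,b\cdot\partial_x]=-(Ab)\cdot\partial_x$ for constant $b$. Hence the distribution is bracket generating, and $\mathscr F^i$ is spanned by $\partial_z$ and by the first $i$ columns of $D'$. Writing $p_z=1+\zeta$, we have
\[
H=\tfrac12+\zeta+\tfrac12\zeta^2+\tfrac12|B^*p|^2+p\cdot Ax+\tfrac12x\cdot R(z)x+O\big(|(\zeta,p,x)|^3\big).
\]
Thus $z=s$, $\zeta=0$, $p=x=0$ is an extremal, and the linearized equations have the stated form. The last claim follows from Theorem~\ref{t:ZL}.
\end{proof}

\section{Asymptotics of the cost}\label{s:asym}

In this section $A=A_D$. Normality of $R$ is not needed until Sec.~\ref{s:leading}.

\subsection{Rescaling}

For $\tau\in[0,1]$ set $\xi_{ai}(\tau):=t^{1-i}x_{ai}(s+t\tau)$ and $\eta_{ai}(\tau):=t^ip_{ai}(s+t\tau)$. The boundary value problem of Lemma~\ref{l:bvp} becomes
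\begin{equation}\label{eq:resc}
\xi'=A_D\xi+BB^*\eta,\qquad\eta'=-A_D^*\eta-K\xi,\qquad\xi(0)=Bv,\quad\xi(1)=0,
\end{equation}
where $K=K^t$ is given by $K^t_{ai,bj}(\tau):=t^{i+j}R_{ai,bj}(s+t\tau)$. For a general continuous symmetric $K$, put $\mathsf V[K]v:=-B^*\eta(0)$ and $\mathsf M[K]v:=B^*\eta(1)$. Then
\[
tV_s(t)=\mathsf V[K^t],\qquad t\MM_s(t)=\mathsf M[K^t].
\]

Let $y_a:=\xi_{an_a}$, so that $\xi_{ai}=y_a^{(n_a-i)}$ and $\eta_{a1}=y_a^{(n_a)}$. For $K=0$ the equations reduce to $y_a^{(2n_a)}=0$, and \eqref{eq:resc} is a Hermite interpolation problem. It is therefore uniquely solvable for all $K$ close to $0$, and its solution depends analytically on $K$. Define
\[
\varphi_\mu(\tau):=\frac{\tau^{\mu-1}(1-\tau)^\mu}{(\mu-1)!},\qquad\psi_\mu(\tau):=(-1)^{\mu-1}\varphi_\mu(1-\tau).
\]
For $K=0$ the solution is $y_a=v_a\varphi_{n_a}$, while $y_a=v_a\psi_{n_a}$ solves the problem with data $\xi(0)=0$, $\xi(1)=Bv$. In particular $\mathsf V[0]=\diag(n_a^2)$ and $\mathsf M[0]=\diag((-1)^{n_a}n_a)$.

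We assign the weight $i+j+l$ to the $l$-th derivative $(R_{ai,bj})^{(l)}$.

\begin{proposition}\label{p:exp}
The functions $tV_s(t)$ and $t\MM_s(t)$ are smooth up to $t=0$, and the coefficient of $t$ in their Taylor expansions vanishes. For $w\geq2$, the entries of $\QQ^{(w-2)}$ and of $\MM_w$ are polynomials, depending only on $D$ and homogeneous of weight $w$, in the entries of $R$ and their derivatives. Their linear parts are
\begin{align}
\QQ^{(w-2)}_{\mu\nu}:&\qquad (w-1)\sum_{i+j+l=w}\frac{(R^{\mu\nu}_{ij})^{(l)}}{l!}\int_0^1\tau^l\varphi_\mu^{(\mu-i)}\varphi_\nu^{(\nu-j)}\,d\tau,\label{eq:linQ}\\
(\MM_w)_{\mu\nu}:&\qquad -\sum_{i+j+l=w}\frac{(R^{\mu\nu}_{ij})^{(l)}}{l!}\int_0^1\tau^l\psi_\mu^{(\mu-i)}\varphi_\nu^{(\nu-j)}\,d\tau.\label{eq:linM}
\end{align}
The nonlinear parts involve only blocks of weight at most $w-2$.
\end{proposition}

\begin{proof}
The curve $t\mapsto K^t$ is smooth, and its $w$-th Taylor coefficient is linear in the variables of weight $w$. There are no variables of weight $0$ or $1$. Composing with the analytic maps $\mathsf V$ and $\mathsf M$ gives all the claims except the formulas. Here we use that, if $tV_s(t)\sim\sum V_wt^w$, then $\QQ^{(w-2)}=-(w-1)V_w$ by Lemma~\ref{l:bvp}.

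Let $\xi$ and $\xi^0$ solve \eqref{eq:resc} with data $(K,v)$ and $(K^0,v^0)$. By \eqref{eq:green},
\begin{equation}\label{eq:dV}
v^0\cdot\mathsf V[K]v-v\cdot\mathsf V[K^0]v^0=-\int_0^1\xi^0\cdot(K-K^0)\xi\,d\tau.
\end{equation}
Hence $\mathsf V[K]$ is symmetric, and the case $K^0=0$ gives \eqref{eq:linQ}. If instead $\xi^0$ is the solution for $K^0=0$ with $\xi^0(0)=0$ and $\xi^0(1)=Bv^0$, then \eqref{eq:green} gives
\[
v^0\cdot(\mathsf M[K]-\mathsf M[0])v=-\int_0^1\xi^0\cdot K\xi\,d\tau,
\]
and \eqref{eq:linM} follows.
\end{proof}

\subsection{The leading terms}\label{s:leading}

For $\mu\geq2$, let $\chi_\mu$ be the solution of $\chi_\mu^{(2\mu)}=-\varphi_\mu^{(2\mu-2)}$ whose derivatives of order $0,\dots,\mu-1$ vanish at $0$ and at $1$. Define
\[
c^{\mu\nu}_{ij}:=\int_0^1\varphi_\mu^{(\mu-i)}\varphi_\nu^{(\nu-j)},\qquad
d^\mu_i:=\int_0^1\psi_\mu^{(\mu-i)}\varphi_\mu^{(\mu-i-1)},\qquad
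\kappa^\mu_i:=\int_0^1\chi_\mu^{(\mu-i)}\varphi_\mu^{(\mu-i-1)},
\]
the last two for $1\leq i<\mu$. The next lemma is proved in Sec.~\ref{s:coeff}.

\begin{lemma}\label{l:coeff}
If the block $R^{\mu\nu}_{ij}$ is ordinary, then $c^{\mu\nu}_{ij}\neq0$. In particular $c^{\mu\mu}_{11}=\mu/(4\mu^2-1)$. Moreover $d^\mu_i\neq0$ and $\kappa^\mu_i>0$ for $1\leq i<\mu$.
\end{lemma}

A polynomial in some functions and in their derivatives will be called a \emph{differential polynomial} in those functions. The \emph{weight of a block} always refers to the undifferentiated block.

\begin{proposition}\label{p:lead}
Let $R$ be normal. In the following formulas, each $P$ is a differential polynomial.
\begin{itemize}
\item[(a)] $\QQ^{(w-2)}$ does not involve twists of weight greater than $w-2$. If $R^{\mu\nu}_{ij}$ is ordinary and $w=i+j$, then
\[
\QQ^{(w-2)}_{\mu\nu}=(w-1)\,c^{\mu\nu}_{ij}R^{\mu\nu}_{ij}+P,
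\]
where $P$ involves only ordinary blocks of weight less than $w$ and twists of weight at most $w-2$.
\item[(b)] For $1\leq i<\mu$,
\[
\QQ^{(2i+1)}_{\mu\mu}=4(i+1)\,\kappa^\mu_i\,[R^{\mu\mu}_{11},T^\mu_i]+P,
\]
where $P$ involves only ordinary blocks of weight at most $2i+2$ and twists $T^\nu_j$ with $j<i$.
\item[(c)] For $1\leq i<\mu$, we have $(\MM_{2i+1})_{\mu\mu}=-2d^\mu_iT^\mu_i+P$, where $P$ involves only blocks of weight at most $2i$.
\end{itemize}
\end{proposition}

\begin{proof}
In \eqref{eq:linQ}, the blocks $R^{\mu\mu}_{i,i+1}=T^\mu_i$ and $R^{\mu\mu}_{i+1,i}=-T^\mu_i$ are multiplied by the same integral. Thus no twist occurs in the linear part of $\QQ^{(w-2)}$, and (a) follows from Proposition~\ref{p:exp}. For (c), note that $\varphi_\mu^{(\mu-i-1)}$ vanishes at $0$ and $1$. Hence $\int\psi_\mu^{(\mu-i-1)}\varphi_\mu^{(\mu-i)}=-d^\mu_i$, and the two contributions to \eqref{eq:linM} add up.

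We prove (b). Here $w=2i+3$. The linear part involves only the blocks $R^{\mu\mu}_{jj}$ with $2j\leq2i+2$, and the nonlinear part only blocks of weight at most $2i+1$. A monomial that contains a twist of weight $2i+1$ must be the product of an entry of that twist and of an entry of weight $2$, both undifferentiated.

To find these monomials, let $K^0$ be the constant matrix made of the blocks of weight $2$ of $R(s)$, and $K^1$ the one made of the twists $T^\nu_i(s)$ and their transposes. We need the part of $\mathsf V[K^0+K^1]$ that is bilinear in $K^0$ and $K^1$. Write $\xi^\nu_j:=(\xi_{aj})_{n_a=\nu}$. By \eqref{eq:dV},
\begin{equation}\label{eq:bil}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}v\cdot\mathsf V[K^0+\varepsilon K^1]v=-2\sum_{\nu>i}\int_0^1\xi^\nu_i\cdot T^\nu_i\xi^\nu_{i+1}\,d\tau,
\end{equation}
where $\xi$ solves \eqref{eq:resc} with $K=K^0$.

Take $v$ in the level $\mu$. For $\nu\neq\mu$ we have $\xi^\nu_j=O(|K^0|)$, so these levels contribute $O(|K^0|^2)$ to \eqref{eq:bil}. Eliminating $\eta$ from \eqref{eq:resc}, the vector $y:=\xi^\mu_\mu$ satisfies
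\[
y^{(2\mu)}=-\big((K^0\xi)^\mu_1\big)^{(2\mu-2)}.
\]
With $\rho:=R^{\mu\mu}_{11}(s)$, this gives $y=\varphi_\mu v+\chi_\mu\rho v+O(|K^0|^2)$, together with its derivatives. Since $\int\varphi_\mu^{(\mu-i)}\chi_\mu^{(\mu-i-1)}=-\kappa^\mu_i$, the part of \eqref{eq:bil} that is linear in $K^0$ equals
\[
-2\kappa^\mu_i\big(\rho v\cdot T^\mu_iv-v\cdot T^\mu_i\rho v\big)=-2\kappa^\mu_i\,v\cdot[\rho,T^\mu_i]v.
\]
The matrix $[\rho,T^\mu_i]$ is symmetric. Multiplying by $-(w-1)=-(2i+2)$, we obtain (b).
\end{proof}

\section{Recovering the curvature}

\subsection{The geodesic cost}

Proposition~\ref{p:lead}(a), Lemma~\ref{l:coeff} and induction on $w$ give the following statement, which needs no assumption on $\gamma$ or $D$.

\begin{proposition}\label{p:ord}
Every ordinary block of weight $w$ is a differential polynomial, depending only on $D$, in $\QQ^{(0)},\dots,\QQ^{(w-2)}$ and in the twists of weight at most $w-2$.
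\end{proposition}

Twists have weight at least $3$, so they play no role for $w\leq4$.

\begin{corollary}\label{c:step2}
Along any ample and equiregular geodesic of step at most two, $\QQ^{(0)},\QQ^{(1)},\QQ^{(2)}$ recover all the blocks of $R$ except possibly the twist $T^2_1$. In particular, they recover all the canonical Ricci curvatures.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\QQ^{(0)}_{\mu\mu}=c^{\mu\mu}_{11}R^{\mu\mu}_{11}$. Thus \eqref{eq:S} says that $\rho=R^{\mu\mu}_{11}$ has distinct eigenvalues $\rho_a$, for each $\mu\geq2$. On skew-symmetric matrices, the map $T\mapsto[\rho,[\rho,T]]$ has determinant $\prod_{a<b}(\rho_a-\rho_b)^2$, the discriminant of $\rho$. By Cramer's rule, $T$ is a polynomial in $\rho$ and $[\rho,T]$, divided by this discriminant.

We claim that each $T^\mu_i$ is a rational function, of the required form, of $\QQ^{(0)},\dots,\QQ^{(2i+1)}$ and their derivatives. Assume this for all the twists $T^\nu_j$ with $j<i$. Since \eqref{eq:S} is open, these expressions can be differentiated. By Proposition~\ref{p:ord}, the ordinary blocks of weight at most $2i+2$ are then expressed through $\QQ^{(0)},\dots,\QQ^{(2i)}$. Proposition~\ref{p:lead}(b) now yields $[\rho,T^\mu_i]$, hence $T^\mu_i$. The claim follows by induction.

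Twists occur only in levels with at least two rows. They require the operators up to $\QQ^{(2m-1)}$ if $n_2=m\geq2$, and at most up to $\QQ^{(2m-3)}$ otherwise. The ordinary blocks have weight at most $2m$, so Proposition~\ref{p:ord} completes the proof of (i). In case (ii) there are no twists, and Proposition~\ref{p:ord} alone applies.

For (iii) we may assume $m\geq2$. Apply Lemma~\ref{l:model} with $A=A_{D'}$, and with a constant $R$ whose only nonzero blocks are matrices $R^{\mu\mu}_{11}$, $\mu\geq2$, with simple eigenvalues. Modify $R$ as follows. If $n_2<m$, set $R^{mm}_{mm}=1$. This block has weight $2m$, so it does not affect $\QQ^{(i)}$ for $i<2m-2$. If $n_2=m$, choose a nonzero twist $T^m_{m-1}$. By Proposition~\ref{p:lead}(a), it does not affect $\QQ^{(i)}$ for $i<2m-1$. In both cases \eqref{eq:S} is preserved, and one block vanishes for the first curvature but not for the second.
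\end{proof}

\begin{remark}\label{r:point}
The values $\QQ^{(i)}(0)$ at a single point do not determine $R(0)$, already for $D=(2,1)$. Indeed, in Lemma~\ref{l:model} take $D'=(2)$, and prescribe $R^{22}_{22}$ arbitrarily. By \eqref{eq:linQ}, the $i$-th derivative of $R^{22}_{11}$ enters $\QQ^{(i)}_{22}$ with a positive coefficient. By Borel's lemma, we can then choose $R^{22}_{11}$ in such a way that $\QQ^{(i)}(0)=0$ for all $i$.
\end{remark}

\begin{proposition}\label{p:generic}
Let $\gamma$ be a short ample and equiregular geodesic segment, and fix $s$. There is a smooth function $f$ such that, for all small $\varepsilon\neq0$, the curve $\gamma$ is a geodesic of $e^{-\varepsilon f}g$ with the same diagram, and it satisfies \eqref{eq:S} at $s$.
\end{proposition}

\begin{proof}
Take $f$ with $f=0$ and $df=0$ along $\gamma$. Then $\lambda$ is an extremal of $e^{\varepsilon f}H$. The flag of $\gamma$ does not depend on the metric. A canonical frame for $g$ remains adapted, with the same $A_D$ and with $R$ replaced by $R+\frac\varepsilon2\Hess f$. By Proposition~\ref{p:exp}, $\II$ is unchanged and $\QQ^{(0)}_{\mu\mu}$ changes by $\frac\varepsilon2c^{\mu\mu}_{11}\Hess f|_{\distr^\mu}$.

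At $\gamma(s)$, the Hessian of $f$ can be any quadratic form with $\dot\gamma$ in its kernel. Since $\dot\gamma\in\distr^1$, we can choose it with simple eigenvalues on each $\distr^\mu$, $\mu\geq2$. The discriminants in \eqref{eq:S} are then nonzero polynomials in $\varepsilon$.
\end{proof}

\subsection{The mixed Hessian}

\begin{proof}[Proof of Theorem~\ref{t:mixed}]
The expansion is given by Proposition~\ref{p:exp}. The operator $\II=\lim_{t\to0}t^2\MM^*\MM$ determines the spaces $\distr^\mu$, and hence $\MM_0$. For $v\in\distr_{\gamma(s)}$, consider the section $t\mapsto t\MM_s(t)\MM_0^{-1}v$ of $\distr$ along $\gamma$. In a canonical frame its components are $v+O(t^2)$. So it has value $v$ and zero covariant derivative at $t=0$. As $s$ and $v$ are arbitrary, this determines the covariant derivative along $\gamma$, and (i) follows.

By Lemma~\ref{l:bvp}, $\QQ^{(w-2)}=\sum_{w'+w''=w}\MM_{w'}^*\MM_{w''}$, where $\MM_1=0$. We argue by induction on the weight, using Proposition~\ref{p:lead}(a) for the ordinary blocks and Proposition~\ref{p:lead}(c) for the twists. The leading coefficients are nonzero by Lemma~\ref{l:coeff}, and this gives the polynomials in (ii). Finally, in Lemma~\ref{l:model}, a change of $R^{mm}_{mm}$ does not affect $\MM_w$ for $w<2m$.
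\end{proof}

\begin{corollary}\label{c:comp}
There are constants $C,c>0$, depending only on $D$, with the following property. Assume that, along $\gamma$ and for some $\Lambda>0$,
\[
\|\partial_s^l\MM_w\|\leq\Lambda^{w+l}\qquad\text{for all } w\geq2,\ l\geq0\text{ with } w+l\leq2m.
\]
Then $\|R^{\mu\nu}_{ij}\|\leq C\Lambda^{i+j}$, and $\gamma(s)$ is not conjugate to $\gamma(s+t)$ for $0<t\leq c/\Lambda$.
\end{corollary}

\begin{proof}
Give $\partial_s^l\MM_w$ the weight $w+l$. The polynomial that expresses $R^{\mu\nu}_{ij}$ is homogeneous of weight $i+j\leq2m$, and the first bound follows. If $t\Lambda$ is small, then $K^t$ is uniformly small. Hence \eqref{eq:resc} with $v=0$ has only the zero solution.
\end{proof}

\section{Counterexamples}

\subsection{Left-invariant structures}\label{s:quat}

We prove Theorem~\ref{t:counter}(i). Let $\HH\simeq\R^4$ be the quaternions, with scalar product $\langle a,b\rangle=\operatorname{Re}(\bar ab)$. Quaternions act by left multiplication, so that imaginary ones are skew-symmetric matrices. For imaginary $\alpha,\beta$, apply Lemma~\ref{l:model} with $D'=(3,3,3,3)$, $\R^{D'}=\HH^3$, $R=0$ and
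\[
A=\begin{pmatrix}\alpha&0&0\\1&\alpha&0\\0&1&\beta\end{pmatrix}.
\]
The resulting structure $G_{\alpha,\beta}$ is left-invariant for the group law $(z,x)(z',x')=(z+z',e^{z'A}x+x')$. The Jacobi equation along $\gamma$ splits. The direction of $\dot\gamma$ is flat, and contributes the block $1/t^2$ to $\QQ_s(t)$. The remaining part is the Hamiltonian system of the problem
\begin{equation}\label{eq:LQ}
\dot x_1=\alpha x_1+u,\qquad\dot x_2=\alpha x_2+x_1,\qquad\dot x_3=\beta x_3+x_2,\qquad\int|u|^2\to\min.
\end{equation}
We compare $G_{\alpha,\beta}$ with $G_{\beta,\alpha}$.

\subsubsection*{Step 1: the cost is symmetric in $\alpha$ and $\beta$}

The system is autonomous, so we take $s=0$. Along a Jacobi field, the derivative of $p\cdot x$ is $|u|^2$. Since the problem is convex, $v\cdot V_0(t)v$ is the minimum in \eqref{eq:LQ} under the conditions $x(0)=(v,0,0)$ and $x(t)=0$.

Put $x_2=e^{\tau\alpha}\zeta(\tau)$, so that $x_1=e^{\tau\alpha}\dot\zeta$ and $u=e^{\tau\alpha}\ddot\zeta$. We must minimize $\int_0^t|\ddot\zeta|^2$ under the constraints
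\[
\zeta(0)=\zeta(t)=\dot\zeta(t)=0,\qquad\dot\zeta(0)=v,\qquad\int_0^t\omega\zeta\,d\tau=0,\qquad\text{where }\omega(\tau):=e^{-\tau\beta}e^{\tau\alpha}.
\]
Let $\phi_0:=\tau(1-\tau/t)^2$, and let $(\phi_l)_{l\geq1}$ be a basis of the real space $H^2_0(0,t)$, orthonormal for $\int\ddot\phi^2$. The cubic $\phi_0$ is orthogonal to this space, and $\int\ddot\phi_0^2=4/t$. Write $\zeta=\phi_0v+\sum_{l\geq1}\phi_l\zeta_l$ with $\zeta_l\in\HH$, and set $\omega_l:=\int_0^t\omega\phi_l$. The problem becomes
\[
\frac4t|v|^2+\sum_{l\geq1}|\zeta_l|^2\to\min,\qquad\sum_{l\geq1}\omega_l\zeta_l=-\omega_0v.
\]
The sum $\sigma:=\sum_{l\geq1}|\omega_l|^2$ is finite and positive, since $\phi\mapsto\int\omega\phi$ is a nonzero bounded map on $H^2_0$. By the Cauchy--Schwarz inequality, the minimum is attained at $\zeta_l=-\bar\omega_l\omega_0v/\sigma$. Therefore
\[
V_0(t)=\Big(\frac4t+\frac{|\omega_0|^2}{\sigma}\Big)\id\qquad\text{on }\distr^3\simeq\HH.
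\]

Exchanging $\alpha$ and $\beta$ replaces $\omega$ by $\bar\omega$, and leaves all the $|\omega_l|$ unchanged. By Lemma~\ref{l:bvp}, the two structures have the same $\QQ_s(t)$. This operator is scalar on $\distr^3$ and on $\distr^1$, so its matrix is the same in every canonical frame.

\subsubsection*{Step 2: reduction to normal form}

Assume $|\beta-\alpha|=3$, and set
\[
c:=\frac{2\alpha+\beta}3,\qquad\theta(s):=e^{-sc}\,\frac{\beta-\alpha}3\,e^{sc},\qquad y:=e^{-sc}x_3.
\]
Then $\theta^2=-1$ and $\dot\theta=[\theta,c]$. From $u=(\partial_s-\alpha)^2(\partial_s-\beta)x_3$ we get
\[
e^{-sc}u=(\partial_s+\theta)^2(\partial_s-2\theta)y=\dddot y+f\dot y+hy,\qquad f:=3-3\dot\theta,\quad h:=2(\theta-\ddot\theta-\theta\dot\theta).
\]
The quaternions $\dot f$ and $h$ are imaginary, because $\theta\perp\dot\theta$. Moreover $f(s)=e^{-sc}f(0)e^{sc}$ and $h(s)=e^{-sc}h(0)e^{sc}$, so $|f|$, $|h|$ and $\operatorname{Re}(\bar fh)$ are constant.

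Take $\tilde x:=(\ddot y,\dot y,y)$ as new state and $\tilde u:=\dddot y$ as new control. Then $\tilde x=\Phi(s)x$ with $\Phi$ triangular and invertible, and the dynamics is $\dot{\tilde x}=A_{D'}\tilde x+B\tilde u$. Write $\equiv$ for equality modulo total derivatives of quadratic forms in $\tilde x$. We have
\begin{align*}
2\langle\dddot y,f\dot y\rangle&\equiv-6|\ddot y|^2-2\langle\ddot y,\dot f\dot y\rangle,\\
2\langle\dddot y,hy\rangle&\equiv-2\langle\ddot y,h\dot y\rangle+2\langle\dot y,\ddot hy\rangle,\\
2\langle f\dot y,hy\rangle&\equiv2\langle\dot y,\operatorname{Im}(\bar fh)y\rangle.
\end{align*}
Hence $|u|^2=|\tilde u|^2-\tilde x\cdot\wt R\tilde x+\frac d{ds}(\tilde x\cdot W\tilde x)$ for some symmetric $W(s)$, where
\begin{equation}\label{eq:Rquat}
\wt R=\begin{pmatrix}6&T_1&0\\-T_1&-|f|^2&T_2\\0&-T_2&-|h|^2\end{pmatrix},\qquad T_1=\dot f+h,\qquad T_2=-\ddot h-\operatorname{Im}(\bar fh).
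\end{equation}
As $T_1$ and $T_2$ are imaginary, $\wt R$ is normal.

The solutions of \eqref{eq:jac}, with $u=B^*p$, are the stationary points of
\[
\int\Big(p\cdot(\dot x-Ax-Bu)+\tfrac12(|u|^2-x\cdot Rx)\Big)ds.
\]
Set $\tilde p:=(\Phi^*)^{-1}p-W\tilde x$. Up to boundary terms, the functional with data $(A,0)$ becomes the functional with data $(A_{D'},\wt R)$ in the new variables. The map $(p,x)\mapsto(\tilde p,\tilde x)$ is symplectic and preserves the vertical subspace $\{x=0\}$. It therefore defines a canonical frame, and by Theorem~\ref{t:ZL} the canonical curvature is $\wt R\oplus0$. In particular $\Ric^3_3=-4|h|^2$.

\subsubsection*{Step 3: the Ricci curvatures differ}

We evaluate at $s=0$, for a pair $(\alpha,\beta)$ and for the exchanged pair:
\[
\begin{array}{c|ccccc}
(\alpha,\beta)&c&\theta&\dot\theta&\ddot\theta&h\\ \hline
(\qj,\,3\qi+\qj)&\qi+\qj&\qi&2\qk&-4\qi+4\qj&10\qi-4\qj\\
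(3\qi+\qj,\,\qj)&2\qi+\qj&-\qi&-2\qk&4\qi-8\qj&-10\qi+20\qj
\end{array}
\]
Thus $|h|^2$ equals $116$ in the first case and $500$ in the second. This proves Theorem~\ref{t:counter}(i).\qed

\begin{remark}
The same phenomenon occurs inside a single structure. In $G_{\alpha,\beta}\times G_{\beta,\alpha}$, consider the two geodesics that run along the geodesics above with speeds $(a,b)$ and $(b,a)$, where $a>b>0$ and $a^2+b^2=1$. The Jacobi equation splits, and a block of weight $w$ scales as the $w$-th power of the speed. The two families $\QQ$ agree after exchanging the factors, while $\Ric^3_3$ equals $-464a^6-2000b^6$ and $-464b^6-2000a^6$, respectively.
\end{remark}

\subsection{Diagrams with a repeated row}

\begin{proof}[Proof of Theorem~\ref{t:counter}(ii)]
Choose two rows of length $\mu\geq2$, and let $J$ be the skew-symmetric matrix on the level $\mu$ that generates the rotations of the corresponding plane. For a smooth function $f$, let $R_f$ be the normal matrix whose only nonzero blocks are $T^\mu_1=fJ$ and its transpose. By Lemma~\ref{l:model}, $R_f$ is the curvature of a geodesic with diagram $D$.

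The rotations of the plane are changes of canonical frame that preserve $R_f$. Hence they commute with the symmetric matrices $\QQ^{(i)}[R_f]$, which must preserve the plane and be scalar on it. These matrices then commute also with a reflection of the plane, which sends $R_f$ to $R_{-f}$. It follows that $\QQ^{(i)}[R_f]=\QQ^{(i)}[R_{-f}]$.

Take $f(s)=e^{-1/s^2}$ and $\tilde f(s)=\operatorname{sgn}(s)f(s)$. By Proposition~\ref{p:exp}, $\QQ^{(i)}(s)$ depends only on a jet of the curvature at $s$. So $\QQ^{(i)}[R_f]=\QQ^{(i)}[R_{\tilde f}]$ for all $i$ and $s$. A constant orthogonal matrix that carries $R_f$ to $R_{\tilde f}$ near $s=0$ would have to commute with $J$, by looking at $s>0$, and to anticommute with $J$, by looking at $s<0$. This is impossible.
\end{proof}

\section{Computation of the coefficients}\label{s:coeff}

It remains to prove Lemma~\ref{l:coeff}. Set
\[
G_\mu:=\frac{\tau^\mu(1-\tau)^\mu}{\mu!},\qquad P_{\mu,i}:=G_\mu^{(\mu-i)},\qquad0\leq i\leq\mu.
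\]
The $P_{\mu,0}$ are the Legendre polynomials on $[0,1]$, so $\int_0^1P_{\mu,0}P_{\nu,0}=\delta_{\mu\nu}/(2\mu+1)$. Direct differentiation gives
\begin{equation}\label{eq:rec}
G_{\mu+1}'=(1-2\tau)G_\mu,\qquad G_{\mu+1}''=G_{\mu-1}-2(2\mu+1)G_\mu.
\end{equation}
For integers $h,r\geq0$, define
\[
e(h,r):=\frac1{2^h(2r+1)(2r+3)\cdots(2r+2h+1)}>0.
\]
We use the convention that $\binom hl=0$ unless $0\leq l\leq h$. The following formula is a case of the Weber--Schafheitlin integral; we give a direct proof.

\begin{lemma}\label{l:leg}
Let $h=i+j$. If $\mu+\nu-h$ is odd, then $\int_0^1P_{\mu,i}P_{\nu,j}=0$. If $\mu+\nu-h=2r$, then
\[
\int_0^1P_{\mu,i}P_{\nu,j}=(-1)^{\mu-i-r}\binom h{\mu-r}e(h,r).
\]
\end{lemma}

\begin{proof}
The statement is symmetric in $(\mu,i)$ and $(\nu,j)$, and it holds for $h=0$. It is enough to pass from $j$ to $j+1\leq\nu$. By \eqref{eq:rec},
\[
2(2\nu+1)P_{\nu,j+1}=P_{\nu-1,j}-P_{\nu+1,j}.
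\]
The odd case follows at once. Suppose that $\mu+\nu-h-1=2r$, and put $l:=\mu-r$. By the inductive hypothesis,
\begin{align*}
(-1)^{\mu-i-r}\,2(2\nu+1)\int_0^1P_{\mu,i}P_{\nu,j+1}&=\binom hle(h,r)+\binom h{l-1}e(h,r+1)\\
&=2e(h+1,r)\Big[(2r+2h+3)\binom hl+(2r+1)\binom h{l-1}\Big].
\end{align*}
Since $(h+1)\binom hl=(h+1-l)\binom{h+1}l$ and $h+1-l=\nu-r$, the bracket equals $(2\nu+1)\binom{h+1}l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:coeff}]
By \eqref{eq:rec} we have
\[
\varphi_\mu=\frac12(G_{\mu-1}+G_\mu'),\qquad\psi_\mu=\frac{(-1)^{\mu-1}}2(G_{\mu-1}-G_\mu'),\qquad\chi_\mu=\frac14\Big(\frac{G_\mu}{2\mu-1}+\frac{G'_{\mu+1}}{2\mu+1}\Big).
\]
For the last formula, note that its right hand side satisfies the boundary conditions, and that its second derivative is $-\varphi_\mu$ plus a polynomial of degree at most $2\mu-3$.

\emph{The coefficients $c$.} Let $\mu\geq\nu$ and $w=i+j$. Then
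\[
4c^{\mu\nu}_{ij}=\int_0^1(P_{\mu-1,i-1}+P_{\mu,i-1})(P_{\nu-1,j-1}+P_{\nu,j-1}).
\]
By Lemma~\ref{l:leg}, two of the four terms vanish. The other two give
\[
(-1)^{\mu-i-r}\,4c^{\mu\nu}_{ij}=\begin{cases}\dbinom{w-2}{\mu-r-1}\big(e(w-2,r)+e(w-2,r+1)\big)&\text{if }\mu+\nu-w=2r,\\[12pt]\dfrac{\mu-\nu}{w-1}\dbinom{w-1}{\mu-r}e(w-2,r)&\text{if }\mu+\nu-w=2r-1.\end{cases}
\]
In the second case we used $\binom{w-2}{\mu-r-1}-\binom{w-2}{\mu-r}=\frac{\mu-\nu}{w-1}\binom{w-1}{\mu-r}$. The first expression is nonzero exactly when $r\leq\nu-1$. The second is nonzero exactly when $\mu\neq\nu$ and $r\leq\nu$.

For an ordinary block we have $w\geq\mu-\nu+1$, that is $\mu+\nu-w\leq2\nu-1$. Moreover $w$ is even if $\mu=\nu$. Hence $c^{\mu\nu}_{ij}\neq0$. For $\mu=\nu$ and $i=j=1$, we find $4c^{\mu\mu}_{11}=\frac1{2\mu-1}+\frac1{2\mu+1}$.

\emph{The coefficients $d$.} Lemma~\ref{l:leg}, with $h=2i-1$ and $r=\mu-i$, gives
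\[
(-1)^{\mu-1}4d^\mu_i=\int_0^1(P_{\mu-1,i-1}-P_{\mu,i-1})(P_{\mu-1,i}+P_{\mu,i})=\binom{2i}ie(2i-1,\mu-i)\neq0.
\]

\emph{The coefficients $\kappa$.} Lemma~\ref{l:leg}, with $h=2i$ and $r=\mu-i$, gives
\begin{align*}
8\kappa^\mu_i&=\int_0^1\Big(\frac{P_{\mu,i}}{2\mu-1}+\frac{P_{\mu+1,i}}{2\mu+1}\Big)(P_{\mu-1,i}+P_{\mu,i})\\
&=e(2i,\mu-i)\Big[\frac1{2\mu-1}\binom{2i}i-\frac1{2\mu+1}\binom{2i}{i+1}\Big]>0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
For the contact diagram we find $c^{22}_{11}=\frac2{15}$, $c^{21}_{11}=\frac1{12}$, $c^{11}_{11}=\frac13$, $2c^{21}_{21}=\frac1{10}$ and $3c^{22}_{22}=\frac1{35}$. These are the leading coefficients in the formulas for $\QQ^{(0)},\QQ^{(1)},\QQ^{(2)}$ of \cite[Sec.~4]{ABR}.
\end{remark}

\end{document}
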